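\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Xg}{{\mathfrak X}}
\newcommand{\id}{{\rm id}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\hK}{\widehat K}

\begin{document}

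\title[Strictly universal reproducing kernels]{Strictly universal reproducing kernels on like-Hermitian vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a reproducing $(-*)$-kernel on a manifold of idempotents from which all continuous reproducing $(-*)$-kernels over paracompact Banach manifolds, up to a given density, are obtained by pull-back, together with their bundles and like-Hermitian structures. This removes the compatibility, invertibility, similarity and homogeneity hypotheses from the universality theorems of Belti\c t\u a and Gal\'e. The classifying morphism can be chosen smooth or holomorphic exactly when the bundle is a direct summand of a trivial bundle in that category. Kernels which are invertible on the diagonal have canonical classifying morphisms over every base. We also find the least size of a universal model for given dimension and rank.
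\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A reproducing kernel $K$ on a vector bundle $\Pi\colon D\to Z$ sends each fiber into a Hilbert space $\Hc^K$, and so defines a map $\zeta_K$ from $Z$ into the Grassmann manifold $\Gr(\Hc^K)$. This is the coherent state map of \cite{Od92} and \cite{MP97}. The geometric realization of representations of operator algebras in \cite{BR07} and \cite{BG08} led to a wider setting. There the base has an involution $s\mapsto s^{-*}$, the fiber over $s$ is paired with the fiber over $s^{-*}$, and one speaks of like-Hermitian bundles and reproducing $(-*)$-kernels.

The main theorem of Belti\c t\u a and Gal\'e \cite[Theorem 5.1]{BG11} exhibits such a kernel as the pull-back of a kernel $Q_{\Hc^K,\Omega}$ on the tautological bundle over $\Gr(\Hc^K)$. It assumes that this bundle has an involutive morphism $\Omega$ for which $\zeta_K(s^{-*})=\zeta_K(s)^{-*}$. The authors call that assumption non-canonical, and it already fails for the idempotent $2\times2$ matrices (Example~\ref{fail}). They obtain continuity of the classifying morphism when $K$ is continuous, the operators $K(s,s)$ are invertible and $\zeta_K$ is locally similar \cite[Theorem 5.8]{BG11}. They dispense with $\Omega$, and obtain holomorphy, for invariant kernels on homogeneous bundles \cite[Theorem 5.14]{BG11}. The later work known to us deals with certain self-involutive kernels \cite{BG11b} or with Hermitian bundles, where the involution is the identity \cite{OH11}, \cite{BG14}, \cite{BG14b}.

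Here we treat arbitrary kernels, and we ask more of the classifying morphism. It has to be \emph{strict}, that is, bijective on the fibers and isometric for the pairings. Then the bundle, the pairing and the kernel are all recovered from one map on the base.

For every infinite cardinal $\kappa$ we construct one holomorphic kernel $Q_\kappa$ with the following property (Theorem~\ref{main}). A continuous, smooth or holomorphic kernel on a bundle of density at most $\kappa$ is a strict pull-back of $Q_\kappa$, by a morphism of the same regularity, if and only if the bundle is a direct summand of a trivial bundle with that regularity. No condition on the kernel is left. In particular the conclusion holds for all continuous kernels over paracompact manifolds, all smooth kernels over manifolds with smooth partitions of unity, and all holomorphic kernels over Stein manifolds (Theorem~\ref{auto}). For separable bases and separable Hilbert fibers, the universal base can be taken to be the manifold of idempotents of one separable Krein space. If the operators $K(s,s)$ are invertible, nothing is required of the base: there is a universal object built on the Hilbert space $\Hc^K$, and the classifying morphism is unique up to a unitary operator (Theorem~\ref{canon}).

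These results are sharp in three respects. For bundles of rank $n$ over manifolds of dimension $d$, one has to add to $\Hc^K$ an indefinite space of signature $(m,m)$ with $m=n+\lfloor d/2\rfloor$, and neither index can be lowered (Theorem~\ref{index}). An open subset of a Stein manifold has the holomorphic universality property only if it is Stein (Theorem~\ref{stein}). Finally, paracompactness, which suffices for continuous morphisms, does not suffice for smooth ones (Theorem~\ref{nonsmooth}). We do not characterize the Banach manifolds over which every bundle satisfies our criterion.

Several tools are classical. Embedding a bundle by a partition of unity is the argument of \cite{Sw62}, and realizing a form inside a hyperbolic one is a standard device of Hermitian $K$-theory. For manifolds of idempotents see \cite{CPR90}; those of a Hilbert space are the complexified Grassmannians of \cite{BG11}. The holomorphic embedding theorem that we use is due to Patyi \cite{Pa08}.

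The paper is arranged as follows. Section~\ref{s1} introduces strict pull-backs and proves two regularity lemmas. The universal kernels are constructed in Section~\ref{s2}, and the universality theorems are proved in Section~\ref{s3}. Section~\ref{s4} contains applications, and Section~\ref{s5} discusses the hypotheses on the base. A set-theoretic lemma needed there is proved in the Appendix. Results of \cite{BG11} are numbered as in its arXiv version.

\section{Like-Hermitian bundles and strict pull-backs}\label{s1}

\subsection{Bundles and kernels}
Sesquilinear forms are linear in the first variable. For a complex Banach space $Y$ we denote by $Y^\times$ the space of continuous conjugate-linear functionals on $Y$.

Let $Z$ be a Banach manifold with an involutive diffeomorphism $s\mapsto s^{-*}$, and let $\Pi\colon D\to Z$ be a smooth complex Banach vector bundle with typical fiber $\Ec$. A \emph{like-Hermitian structure} is a smooth family of continuous sesquilinear pairings $(\cdot\mid\cdot)\colon D_s\times D_{s^{-*}}\to\CC$ which satisfy $\overline{(\xi\mid\eta)}=(\eta\mid\xi)$ and induce isomorphisms $D_s\to(D_{s^{-*}})^\times$. The fibers are then reflexive. As for $\Gr(\Hc)$, the fibers of our universal bundles may vary from one component of the base to another.

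The letter $\Cc$ stands for one of the three classes \emph{continuous}, \emph{smooth} and \emph{holomorphic}. In the holomorphic class it is understood that the bundle is holomorphic, the involution is antiholomorphic, and the pairing is holomorphic in $s$ when read in holomorphic trivializations near $s$ and $s^{-*}$. A family of operators is of class $\Cc$ if its expressions in local trivializations are of class $\Cc$ for the operator norm.

A \emph{reproducing $(-*)$-kernel}, or simply a kernel, is a family of bounded operators $K(s,t)\colon D_t\to D_s$ which is positive definite in the sense of \cite[Definition 2.1]{BG11}. Equivalently, there are a Hilbert space $\Hc^K$ and a fiberwise linear map $\hK\colon D\to\Hc^K$ with total range such that
\begin{equation}\label{gram}
(K(s,t)\xi\mid\eta)=(\hK\xi\mid\hK\eta)\qquad(\xi\in D_t,\ \eta\in D_{s^{-*}}).
\end{equation}
We write $\hK_s=\hK|_{D_s}$, and $\zeta_K(s)$ is the closure of $\Ran\hK_s$. We call $K$ \emph{nondegenerate} if every $K(s,s)$ is invertible. Note that \eqref{gram} gives
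\begin{equation}\label{sym}
(K(s,s)\xi\mid\eta)=(\xi\mid K(s^{-*},s^{-*})\eta)\qquad(\xi\in D_s,\ \eta\in D_{s^{-*}}).
\end{equation}

\begin{definition}
A \emph{morphism} $\Delta=(\delta,\zeta)$ from $\Pi$ to $\Pi'\colon D'\to Z'$ consists of a map $\zeta\colon Z\to Z'$ which commutes with the involutions and of bounded linear operators $\delta_s\colon D_s\to D'_{\zeta(s)}$. The \emph{pull-back} of a kernel $K'$ on $\Pi'$ is defined by
\[
(\Delta^*K'(s,t)\xi\mid\eta)=(K'(\zeta(s),\zeta(t))\delta\xi\mid\delta\eta)\qquad(\xi\in D_t,\ \eta\in D_{s^{-*}}).
\]
We call $\Delta$ \emph{strict} if every $\delta_s$ is bijective and $(\delta\xi\mid\delta\eta)=(\xi\mid\eta)$ for $\xi\in D_s$, $\eta\in D_{s^{-*}}$. A kernel $K$ is a \emph{strict $\Cc$-pull-back} of $K'$ if $K=\Delta^*K'$ for a strict morphism with $\delta$ and $\zeta$ of class $\Cc$.
\qed
\end{definition}

Some requirement of this kind is needed to make universality meaningful. Indeed, by \eqref{gram} every kernel is the pull-back of the identity kernel on the bundle $\Hc^K\to\{\text{point}\}$, with $\delta=\hK$.

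\begin{example}\label{fail}
Let $Z$ be the manifold of rank one idempotents in $M_2(\CC)$, with $q^{-*}=q^*$. Let $D_q=\Ran q$, with the pairing induced by $\CC^2$, and let $K(p,q)=p|_{\Ran q}$. Then $\Hc^K=\CC^2$, $\zeta_K(q)=\Ran q$ and $\zeta_K(q^*)=(\Ker q)^\perp$. The kernel of an idempotent is not determined by its range. So no self-map of $\Gr(\CC^2)$ sends $\zeta_K(q)$ to $\zeta_K(q^*)$ for all $q$, and \cite[Theorem 5.1]{BG11} does not apply.
\qed
\end{example}

\begin{definition}
Let $Y$ be a complex Banach space. We call $\Pi$ a \emph{$\Cc$-summand} of $Z\times Y$ if there are families $j_s\colon D_s\to Y$ and $r_s\colon Y\to D_s$ of class $\Cc$ with $r_sj_s=\id$. The involution and the pairing play no part in this notion.
\qed
\end{definition}

\subsection{Two regularity lemmas}

\begin{lemma}\label{adj}
Let $X$ be a Banach space with a continuous Hermitian form $[\cdot,\cdot]$, and let $T_s\colon D_s\to X$ be a family of class $\Cc$. Then
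\[
(T_s^\dagger x\mid\eta)=[x,T_{s^{-*}}\eta]\qquad(x\in X,\ \eta\in D_{s^{-*}})
\]
defines a family $T_s^\dagger\colon X\to D_s$ of class $\Cc$, and $[T_s\xi,x]=(\xi\mid T_{s^{-*}}^\dagger x)$.
\end{lemma}

\begin{proof}
In local trivializations the pairing is a family of invertible operators $b_s\colon\Ec\to\Ec^\times$ of class $\Cc$, and $b_sT_s^\dagger x=[x,T_{s^{-*}}(\cdot)]$. The right side depends on $T_{s^{-*}}$ in a bounded conjugate-linear way, so it is of class $\Cc$ in $s$. The last identity follows by complex conjugation.
\end{proof}

\begin{lemma}\label{reg}
If $K$ is of class $\Cc$, then so is the family $\hK_s$.
\end{lemma}

\begin{proof}
A trivialization over a chart $U\subseteq V$, where $V$ is a Banach space, turns $\hK$ into a map $R\colon U\to\Bc(\Ec,\Hc^K)$. Regard all spaces as real and put $k(s,t)(y,x)=\langle R_sy,R_tx\rangle$. By \eqref{gram}, $k$ is continuous, respectively smooth, with values in the bounded bilinear forms. Expanding $\|R_sx-R_tx\|^2$ shows that $R$ is continuous.

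Let $k$ be smooth. We have
\[
\langle(R_{s+h'}-R_s)y,(R_{t+h}-R_t)x\rangle
=\int_0^1\!\!\int_0^1\partial_1\partial_2k(s+ah',t+bh)(h',h)(y,x)\,da\,db .
\]
Fix $t$, and let $\omega$ be the modulus of continuity of $\partial_1\partial_2k$ at $(t,t)$. The quotients $A_\tau=\tau^{-1}(R_{t+\tau h}-R_t)x$ then satisfy
\begin{equation}\label{cauchy}
\|A_\tau-A_{\tau'}\|^2\le4\,\omega(\tau\|h\|)\,\|h\|^2\|x\|^2\qquad(0<\tau'\le\tau).
\end{equation}
So they converge as $\tau\to0$ to a vector $R'_t(h,x)$, and
\[
\langle R'_s(h',y),R'_t(h,x)\rangle=\partial_1\partial_2k(s,t)(h',h)(y,x).
\]
This formula shows that $R'_t$ is bounded and bilinear. Taking $\tau=1$ and $\tau'\to0$ in \eqref{cauchy}, for small $h$, we see that $R'_t$ is the Fr\'echet derivative of $R$ at $t$. The map $R'\colon U\to\Bc(V\widehat\otimes\Ec,\Hc^K)$, with the projective tensor product, satisfies the same hypothesis as $R$. By induction $R$ is smooth.

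In the holomorphic class, \eqref{gram} shows that $t\mapsto(R_tx\mid\hK\eta)$ is holomorphic for all $x\in\Ec$ and $\eta\in D$. Since $R$ is continuous and the vectors $\hK\eta$ are total, $R$ is holomorphic.
\end{proof}

\section{Manifolds of idempotents and universal kernels}\label{s2}

\subsection{Models}

\begin{definition}
A \emph{model} $\Xg=(X,[\cdot,\cdot],J)$ consists of:
\begin{itemize}
\item a complex Banach space $X$ with a continuous Hermitian form for which the map $x\mapsto[x,\cdot]$, $X\to X^\times$, is bounded below;
\item a bounded operator $J$ from $X$ to a Hilbert space $\Hc$, which has a bounded adjoint $J^\sharp\colon\Hc\to X$, that is, $[J^\sharp h,x]=(h\mid Jx)$.
\end{itemize}
Its \emph{defect form} is $[x,y]-(Jx\mid Jy)$.
\qed
\end{definition}

Let $\Ac(X)$ be the algebra of the operators $T\in\Bc(X)$ which have an adjoint $T^\sharp\in\Bc(X)$ for $[\cdot,\cdot]$. It is an involutive Banach algebra for the norm $\max(\|T\|,\|T^\sharp\|)$. Its idempotents form a complex Banach submanifold \cite{CPR90}. For idempotents $q$ near $p$, the element
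\begin{equation}\label{u}
u(q)=qp+(1-q)(1-p)
\end{equation}
is invertible and $u(q)p\,u(q)^{-1}=q$. Hence the set $\Pc(X)$ of idempotents with reflexive range is open in that submanifold. The maps $u(q)\colon\Ran p\to\Ran q$ are trivializations of a holomorphic bundle $\Pi_\Xg$ over $\Pc(X)$, whose fiber over $q$ is $\Ran q$. For a Krein space $X$, the manifold $\Pc(X)$ consists of all bounded idempotents.

\begin{proposition}\label{taut}
With the involution $q\mapsto q^\sharp$ and the pairing $[\cdot,\cdot]$, the bundle $\Pi_\Xg$ is holomorphic like-Hermitian, and
\[
Q_\Xg(p,q)=pJ^\sharp J|_{\Ran q}\colon\Ran q\to\Ran p
\]
is a holomorphic reproducing $(-*)$-kernel on it.
\end{proposition}

\begin{proof}
For $x\in\Ran q$ and $y\in X$ we have $[x,y]=[x,q^\sharp y]$. So the map $\Ran q\to(\Ran q^\sharp)^\times$ is bounded below, and likewise $\Ran q^\sharp\to(\Ran q)^\times$. The latter shows that $\Ran q^\sharp$ is reflexive. The two maps are then adjoint to each other, so both are onto. Holomorphy of the pairing and of $Q_\Xg$ is clear in the trivializations \eqref{u}. Finally,
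\begin{equation}\label{Qgram}
[Q_\Xg(p,q)x,y]=(Jx\mid Jy)\qquad(x\in\Ran q,\ y\in\Ran p^\sharp),
\end{equation}
which proves positive definiteness.
\end{proof}

\begin{proposition}\label{crit}
Let $K$ be a kernel on $\Pi$. The strict morphisms $(\delta,\zeta)\colon\Pi\to\Pi_\Xg$ of class $\Cc$ which pull $Q_\Xg$ back to $K$ correspond bijectively to the families $\delta_s\colon D_s\to X$ of class $\Cc$ such that
\begin{alignat}{2}
[\delta\xi,\delta\eta]&=(\xi\mid\eta)&\qquad&(\xi\in D_s,\ \eta\in D_{s^{-*}}),\label{c1}\\
(J\delta\xi\mid J\delta\eta)&=(\hK\xi\mid\hK\eta)&&(\xi,\eta\in D).\label{c2}
\end{alignat}
One has $\delta_s^\dagger\delta_s=\id$ and $\zeta(s)=\delta_s\delta_s^\dagger$.
\end{proposition}

\begin{proof}
Both conditions are necessary, by \eqref{gram} and \eqref{Qgram}. Moreover $\delta$ determines $\zeta(s)$, whose range is $\delta(D_s)$ and whose kernel is the annihilator of $\delta(D_{s^{-*}})$.

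Conversely, \eqref{c1} says that $\delta_s^\dagger\delta_s=\id$. So $\zeta(s)=\delta_s\delta_s^\dagger$ is idempotent and $\delta_s$ is an isomorphism onto its range. By Lemma~\ref{adj},
\[
[\zeta(s)x,y]=(\delta_s^\dagger x\mid\delta_{s^{-*}}^\dagger y)=[x,\zeta(s^{-*})y].
\]
Thus $\zeta(s)\in\Pc(X)$ and $\zeta(s)^\sharp=\zeta(s^{-*})$, and $\zeta$ is of class $\Cc$ by the same lemma. Now \eqref{c2} and \eqref{Qgram} give $(\delta,\zeta)^*Q_\Xg=K$.
\end{proof}

\begin{definition}\label{univ}
For a Hilbert space $\Hc$ and a Banach space $Y$, let $\Xg(\Hc,Y)$ be the model with $X=\Hc\oplus Y\oplus Y^\times$,
\[
[(h,y,f),(h',y',f')]=(h\mid h')+f(y')+\overline{f'(y)},\qquad J(h,y,f)=h.
\]
The form is bounded below by the Hahn--Banach theorem. We write $Q_{\Hc,Y}$ for the corresponding kernel. For an infinite cardinal $\kappa$ we put $Q_\kappa=Q_{\ell^2(\kappa),Y_\kappa}$, where $Y_\kappa$ is the $\ell^2$-sum of one space from each isometry class of complex Banach spaces of density at most $\kappa$.
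\qed
\end{definition}

\begin{remark}\label{old}
The kernels $Q_{\Hc,\Omega}$ of \cite[Definition 4.2]{BG11} come from models. Condition (c) of that definition shows that $\Omega$ is induced by a unitary involution $C$ of $\Hc$. Take $X=\Hc$, $[x,y]=(x\mid Cy)$ and $J=\id$. The map which sends a subspace to its orthogonal projection exhibits $Q_{\Hc,\Omega}$ as a strict smooth pull-back of $Q_\Xg$. The defect form of this model is negative semidefinite.
\qed
\end{remark}

\subsection{A universal object for nondegenerate kernels}
For a Hilbert space $\Hc$, let $\Mc(\Hc)$ be the set of pairs $(q,a)$, where $q\in\Bc(\Hc)$ is idempotent and $a$ is an invertible element of the algebra $q\Bc(\Hc)q$. We write $a^{-1}$ for the inverse in that algebra. The parametrizations $(q,b)\mapsto(q,u(q)b\,u(q)^{-1})$, with $b$ invertible in $p\Bc(\Hc)p$, make $\Mc(\Hc)$ a complex Banach manifold. It has the antiholomorphic involution $(q,a)\mapsto(q^*,a^*)$.

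On the bundle with fiber $\Ran q$ over $(q,a)$ we define a pairing and a kernel by
\[
(x\mid y)_{(q,a)}=(a^{-1}x\mid y)_\Hc\quad(x\in\Ran q,\ y\in\Ran q^*),\qquad
N_\Hc\bigl((p,a),(q,b)\bigr)=a|_{\Ran q}.
\]
The pairing is a holomorphic like-Hermitian structure, since $a^{-1}$ is an automorphism of $\Ran q$ and $(a^{-1})^*=(a^*)^{-1}$. For $x\in\Ran q$ and $y\in\Ran p^*$ we have
\begin{equation}\label{Ngram}
\bigl(N_\Hc((p,a),(q,b))x\mid y\bigr)_{(p,a)}=(px\mid y)_\Hc=(x\mid y)_\Hc .
\end{equation}
Hence $N_\Hc$ is a nondegenerate holomorphic reproducing $(-*)$-kernel.

\section{The universality theorems}\label{s3}

We begin with arbitrary kernels. The operators $K(s,s)$ may vanish or change rank, and the fibers need not be isomorphic to Hilbert spaces.

\begin{theorem}\label{main}
Let $K$ be a reproducing $(-*)$-kernel of class $\Cc$ on a like-Hermitian bundle $\Pi\colon D\to Z$ whose base and typical fiber have density at most $\kappa$. The following assertions are equivalent:
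\begin{itemize}
\item[(a)] $K$ is a strict $\Cc$-pull-back of $Q_\kappa$;
\item[(b)] $K$ is a strict $\Cc$-pull-back of $Q_\Xg$ for some model $\Xg$;
\item[(c)] $\Pi$ is a $\Cc$-summand of a trivial Banach bundle.
\end{itemize}
More precisely, if $\Pi$ is a $\Cc$-summand of $Z\times Y$ and $\dim\Hc\ge\dim\Hc^K$, then $K$ is a strict $\Cc$-pull-back of $Q_{\Hc,Y}$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). If (b) holds, then $j_s=\delta_s$ and $r_s=\delta_s^\dagger$ give (c), by Proposition~\ref{crit}.

We next prove the last assertion. Choose an isometry $V\colon\Hc^K\to\Hc$ and put $R=V\hK$. Define $f_s\colon D_s\to Y^\times$ and $\delta_s\colon D_s\to\Hc\oplus Y\oplus Y^\times$ by
\begin{equation}\label{delta}
(f_s\xi)(y)=\tfrac12\bigl(\xi-K(s,s)\xi\mid r_{s^{-*}}y\bigr),\qquad
\delta_s\xi=(R\xi,\ j_s\xi,\ f_s\xi).
\end{equation}
The family $R_s$ is of class $\Cc$ by Lemma~\ref{reg}. So is $f_s$, because it depends on $r_{s^{-*}}$ in a conjugate-linear way. Since $J\delta=R$, condition \eqref{c2} holds. For $\xi\in D_s$ and $\eta\in D_{s^{-*}}$, the identities $rj=\id$, \eqref{gram} and \eqref{sym} give
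\begin{align*}
[\delta\xi,\delta\eta]
&=(R\xi\mid R\eta)+(f_s\xi)(j_{s^{-*}}\eta)+\overline{(f_{s^{-*}}\eta)(j_s\xi)}\\
&=(K(s,s)\xi\mid\eta)+\tfrac12(\xi-K(s,s)\xi\mid\eta)+\tfrac12(\xi\mid\eta-K(s^{-*},s^{-*})\eta)\\
&=(\xi\mid\eta).
\end{align*}
This is \eqref{c1}, so Proposition~\ref{crit} applies.

Finally assume (c). The space $D$ has density at most $\kappa$, and $\hK$ and $j$ are continuous on it. Hence $\dim\Hc^K\le\kappa$, and the closed span $Y'$ of $j(D)$ has density at most $\kappa$. Restricting $r$ shows that $\Pi$ is a $\Cc$-summand of $Z\times Y'$, and $Y'$ is isomorphic to a complemented subspace of $Y_\kappa$. So $\Pi$ is a $\Cc$-summand of $Z\times Y_\kappa$, and (a) follows.
\end{proof}

\begin{theorem}\label{auto}
Every kernel of class $\Cc$ on $\Pi$ satisfies the assertions of Theorem~\ref{main} in each of the following cases:
\begin{itemize}
\item[(i)] $\Cc$ is the continuous class and $Z$ is paracompact;
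\item[(ii)] $\Cc$ is the smooth class and $Z$ admits smooth partitions of unity;
\item[(iii)] $\Cc$ is the holomorphic class and $Z$ is a Stein manifold, or a pseudoconvex open subset of a Banach space with a countable unconditional basis;
\item[(iv)] $\Pi$ carries at least one nondegenerate kernel $K_0$ of class $\Cc$;
\item[(v)] $\Cc$ is the continuous or the smooth class, and $\Pi$ carries a kernel $K_0$ of class $\Cc$ for which $\hK_0$ is bounded below on each fiber.
\end{itemize}
If in addition $Z$ is separable and $\Ec$ is isomorphic to a separable Hilbert space, then $Q_\kappa$ can be replaced by $Q_{\ell^2(\NN),\ell^2(\NN)}$.
\end{theorem}

\begin{proof}
We verify (c). In cases (i) and (ii), take a locally finite partition of unity $(\varphi_i)_{i\in I}$ of class $\Cc$, with trivializations $\psi_{i,s}\colon D_s\to\Ec$ defined near the supports. Put $Y=\ell^2(I,\Ec)$ and
\[
j_s\xi=(\varphi_i(s)\psi_{i,s}\xi)_{i\in I},\qquad
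r_sy=\Bigl(\sum_i\varphi_i(s)^2\Bigr)^{-1}\sum_i\varphi_i(s)\psi_{i,s}^{-1}y_i .
\]

For (iii) we use the following result \cite[Theorems 1.2 and 1.3(b)]{Pa08}. If $U$ is a pseudoconvex open subset of a Banach space with a countable unconditional basis, $D\to U$ is a holomorphic Banach bundle with fiber $\Ec$, and $Y=\ell^2(\NN,\Ec)$, then $D\oplus(U\times Y)$ is holomorphically isomorphic to $U\times Y$. A Stein manifold $Z$ is a holomorphic retract of a pseudoconvex open set $U_0\subseteq\CC^N$ (see \cite{DG60}, \cite[Chapter 3]{Fo17}). In that case we pull $D$ back to $U=U_0\times\ell^2(\NN)$, apply the result, and restrict to $Z$.

In the last two cases take $Y=\Hc^{K_0}$ and $j=\hK_0$, which is of class $\Cc$ by Lemma~\ref{reg}. In case (iv) we have $j_s^\dagger j_s=K_0(s,s)$, so we may take $r_s=K_0(s,s)^{-1}j_s^\dagger$. In case (v), let $r_s$ be the orthogonal projection onto $\Ran j_s$ followed by $j_s^{-1}$. Here $\Ec$ admits an equivalent Hilbert norm, and in a trivialization $r_s=(j_s^*j_s)^{-1}j_s^*$, which is of class $\Cc$.

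Under the additional hypothesis, each of these spaces $Y$ is isomorphic to a Hilbert space, and both $\Hc^K$ and the closed span of $j(D)$ are separable.
\end{proof}

\begin{remark}
In case (v), the orthogonal projection onto $\zeta_{K_0}(s)$ is $j_sr_s$, so $\zeta_{K_0}$ is of class $\Cc$. Thus the local similarity condition in \cite[Theorems 5.5 and 5.8]{BG11} follows from the other hypotheses of those theorems.
\qed
\end{remark}

The morphism \eqref{delta} depends on $j$ and $r$. As with classifying maps in topology, the choice does not matter up to stable homotopy.

\begin{proposition}
Let $\delta^0$ and $\delta^1$ define strict morphisms of class $\Cc$ which pull $Q_\Xg$ back to $K$. Then $(\delta^0,0)$ and $(\delta^1,0)$ are homotopic through strict morphisms of class $\Cc$ which pull $Q_{\Xg\oplus\Xg}$ back to $K$.
\end{proposition}

\begin{proof}
For $i=0,1$ and $0\le\tau\le\pi/2$, the family $(\cos\tau\,\delta^i,\sin\tau\,\delta^1)$ satisfies \eqref{c1} and \eqref{c2}. It joins $(\delta^i,0)$ to $(0,\delta^1)$.
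\end{proof}

For nondegenerate kernels there is a classifying morphism which involves no choices.

\begin{theorem}\label{canon}
Let $K$ be a reproducing $(-*)$-kernel of class $\Cc$ on a like-Hermitian bundle over an arbitrary Banach manifold. Then $K$ is a strict pull-back of some $N_\Hc$ if and only if it is nondegenerate. In that case the strict morphisms which pull $N_\Hc$ back to $K$ correspond bijectively to the linear isometries $V\colon\Hc^K\to\Hc$. With $R=V\hK$ they are given by $\delta=R$ and $\zeta=(q,a)$, where
\[
q(s)=R_sK(s,s)^{-1}R_s^\dagger,\qquad a(s)=R_sR_s^\dagger ,
\]
and all of them are of class $\Cc$.
\end{theorem}

\begin{proof}
Let $K$ be nondegenerate and let $V$ be an isometry. By \eqref{gram} we have $R_s^\dagger R_t=K(s,t)$. Hence $q(s)$ is idempotent and $R_s$ is an isomorphism onto $\Ran q(s)$. Also $a(s)$ belongs to $q(s)\Bc(\Hc)q(s)$, where it has the inverse $R_sK(s,s)^{-2}R_s^\dagger$. Lemma~\ref{adj} and \eqref{sym} give $q(s)^*=q(s^{-*})$ and $a(s)^*=a(s^{-*})$. By Lemmas~\ref{adj} and~\ref{reg}, all these maps are of class $\Cc$. For $\xi\in D_s$ and $\eta\in D_{s^{-*}}$,
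\[
(a(s)^{-1}R\xi\mid R\eta)_\Hc=(R_sK(s,s)^{-1}\xi\mid R\eta)_\Hc=(\xi\mid\eta).
\]
So the morphism is strict, and by \eqref{Ngram} it pulls $N_\Hc$ back to $K$.

Conversely, let $(\delta,(q,a))$ be a strict morphism which pulls $N_\Hc$ back to $K$. By \eqref{Ngram} and \eqref{gram}, $(\delta\xi\mid\delta\eta)_\Hc=(\hK\xi\mid\hK\eta)$ for all $\xi,\eta\in D$. Hence $\delta=V\hK$ for a unique isometry $V$. Strictness gives $a(s)\delta_s=\delta_sK(s,s)$, so $K(s,s)$ is invertible. This identity, together with $\Ran q(s)=\delta(D_s)$ and $\Ker q(s)=\delta(D_{s^{-*}})^\perp$, shows that $\delta$ determines $(q,a)$.
\end{proof}

Thus nondegenerate kernels of class $\Cc$ over $Z$, taken with their bundles up to strict isomorphism over $\id_Z$, are classified by the maps $(q,a)\colon Z\to\Mc(\Hc)$ of class $\Cc$ which commute with the involutions and for which the spaces $\Ran q(s)$ span a dense subspace. Two such maps are identified when they are unitarily equivalent. One has $K(s,s)=\id$ exactly when $a(s)=q(s)$.

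\section{Applications of the universality theorems}\label{s4}

\begin{example}
Let $k$ be a smooth scalar positive definite kernel on any Banach manifold $Z$, with separable Hilbert space $\Hc$, and put $k_s=k(\cdot,s)$. For the trivial Hermitian line bundle, \eqref{delta} reads
\[
\delta_s(1)=\Bigl(k_s,\ 1,\ \tfrac12(1-k(s,s))\Bigr)\in\Hc\oplus\CC^2 .
\]
So all these kernels are strict smooth pull-backs of one kernel, which lives on the positive lines of a separable space with one negative square. This includes $k(s,t)=s\bar t$ on $\CC$, for which $\zeta_K$ is discontinuous.
\qed
\end{example}

\begin{example}
Suppose that $\Pi$ has a transfer mapping in the sense of \cite[Definition 1.8]{BG11}, as do the homogeneous bundles attached there to completely positive maps. The kernel defined by that mapping equals the identity on the diagonal. By Theorem~\ref{auto}(iv), \emph{every} smooth kernel on $\Pi$, invariant or not, is a strict smooth pull-back of $Q_\kappa$. If the involution is antiholomorphic, the same holds in the holomorphic class.

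Let now $K$ be nondegenerate and invariant under an involutive group $G$, and assume that $\pi(u)\hK\xi=\hK(u\cdot\xi)$ defines a $*$-representation by bounded operators on $\Hc^K$. Take $V=\id$ in Theorem~\ref{canon}. Then $R_{u\cdot s}(u\cdot\xi)=\pi(u)R_s\xi$ and $R_{u\cdot s}^\dagger\pi(u)x=u\cdot R_s^\dagger x$, whence $q(u\cdot s)=\pi(u)q(s)\pi(u)^{-1}$. If $s_0=s_0^{-*}$, then $q(s_0)$ is the orthogonal projection onto $\zeta_K(s_0)$. So on the orbit of $s_0$ the map $q$ is the one constructed in \cite[Theorem 5.14]{BG11}. Theorem~\ref{canon} provides it without the group.
\qed
\end{example}

We now determine how large a universal model must be. The positive (negative) \emph{index} of a Hermitian form is the supremum of the dimensions of its positive (negative) definite subspaces. Both indices of the defect form of $\Xg(\Hc,\CC^m)$ are equal to $m$.

\begin{theorem}\label{index}
Let $n\ge1$, $d\ge0$ and $m=n+\lfloor d/2\rfloor$. Consider either the smooth kernels on bundles of rank $n$ over second countable manifolds of dimension $d$, or the holomorphic kernels on bundles of rank $n$ over Stein manifolds of complex dimension $d$.
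\begin{itemize}
\item[(a)] Each of them is a strict pull-back of $Q_{\ell^2(\NN),\CC^m}$ by a morphism of its own class.
\item[(b)] If each of them is a strict continuous pull-back of $Q_\Xg$, then both indices of the defect form of $\Xg$ are at least $m$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) In both cases $Z$ has the homotopy type of a CW complex of dimension at most $d$. The Stiefel manifold of $n$-frames in $\CC^m$ is $2(m-n)$-connected, and $2(m-n)\ge d-1$. So $D$ is a continuous summand of $Z\times\CC^m$. In the smooth case it is a smooth summand, by approximation. In the Stein case, by the Oka--Grauert principle \cite[Chapter 5]{Fo17}, a complement of $D$ has a holomorphic structure and its sum with $D$ is holomorphically trivial. Now apply Theorem~\ref{main}.

(b) Put $k=\lfloor d/2\rfloor$. Let $Z$ be the product of $\CC^{d-2k}$ with the manifold of rank one idempotents in $M_{k+1}(\CC)$, with the involution $(z,q)\mapsto(\bar z,q^*)$. It is a Stein manifold of dimension $d$, and the fixed set is $Z_0=\RR^{d-2k}\times\CC P^k$. Let $D_{(z,q)}=\Ran q\oplus\CC^{n-1}$, with the standard pairing, and let $K_1((z,p),(w,q))=p|_{\Ran q}\oplus\id$. Then $K_1(s,s)=\id$, and $D|_{Z_0}$ is Hermitian. In the smooth case we use the restrictions of these objects to $Z_0$.

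Let $c>0$ and let $\delta$ be associated with $cK_1$ by Proposition~\ref{crit}. For $s\in Z_0$ and $\xi\in D_s$, the defect form takes the value $(1-c)(\xi\mid\xi)$ at $\delta\xi$. Take $c=1/2$ and suppose that the positive index $\nu$ is finite. Choose a positive definite subspace $X_+$ of dimension $\nu$. The defect form is negative semidefinite on the orthogonal complement of $X_+$ for that form. So the corresponding projection onto $X_+$ is injective on each $\delta(D_s)$, and $D|_{Z_0}$ embeds in a trivial bundle of rank $\nu$. The complement has total Chern class $(1-h)^{-1}$, where $h$ generates $H^2(\CC P^k)$. Its $k$-th Chern class is therefore nonzero, and $\nu-n\ge k$. The choice $c=2$ gives the same bound for the negative index.
\end{proof}

By Remark~\ref{old} and part (b), none of the kernels $Q_{\Hc,\Omega}$ is universal for strict pull-backs.

\section{The hypotheses on the base}\label{s5}

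By Theorem~\ref{auto}(i), condition (c) of Theorem~\ref{main} is automatic in the continuous class over paracompact manifolds. We show that this is not so in the other two classes.

\subsection{Holomorphic kernels}
The next proof uses two classical bundles which do not extend across a point.

\begin{theorem}\label{stein}
Let $Z$ be an open subset of a connected Stein manifold $M$, and let $Z$ be given an antiholomorphic involution. Then every holomorphic kernel on every holomorphic like-Hermitian bundle over $Z$ is a strict holomorphic pull-back of some $Q_\Xg$ if and only if $Z$ is Stein.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{auto}(iii). Suppose that $Z$ is not Stein, so that $n=\dim M\ge2$. By \cite{DG60} it is not locally pseudoconvex. Hence (see \cite[Chapter II]{FG02}) there are a coordinate polydisc $P=\{\max|z_i|<1\}$ in $M$, a point $p\in P\setminus Z$ and $\varepsilon>0$ such that $Z$ contains the Hartogs figure
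\[
H=\{z\in P\mid\max_{i<n}|z_i|<\varepsilon\ \text{ or }\ |z_n|>1-\varepsilon\}.
\]
The set $H$ is contractible, and holomorphic maps from $H$ to Banach spaces extend to $P$.

We first find a holomorphic bundle $F$ of finite rank over $M\setminus\{p\}$ which is nontrivial over $H$.

Let $n=2$ and put $w_i=z_i-p_i$. The function $1/(w_1w_2)$ defines a class in $H^1(P\setminus\{p\},\Oc)$, for the cover by the sets $\{w_i\ne0\}$. Since $H^2(M,\Oc)=0$ and $H^1(P,\Oc)=0$, the Mayer--Vietoris sequence shows that this class extends to $c\in H^1(M\setminus\{p\},\Oc)$. Let $F$ be the line bundle $\exp c$. If $F|_H$ were trivial, then $c|_H=0$, because $H$ is contractible. So $1/(w_1w_2)=g_1-g_2$ with $g_i$ holomorphic on $H\cap\{w_i\ne0\}$. This identity shows that $u_i=w_ig_i$ extends to $H$, hence to $P$, and that $w_2u_1-w_1u_2=1$. That is impossible at $p$.

Let $n\ge3$. Choose a holomorphic map $f\colon M\to\CC^N$ whose only zero is $p$, and let $F_z=\{x\in\CC^N\mid\sum f_i(z)x_i=0\}$. A frame of $F|_H$ would be a holomorphic $N\times(N-1)$ matrix $A$ whose vector of signed maximal minors is $gf$, with $g$ nowhere zero on $H$. The maps $A$, $g$ and $1/g$ extend to $P$. Then $p$ is the only point of $P$ at which $A$ has rank less than $N-1$. But the matrices of such rank form an irreducible variety of codimension $2$, so its preimage has dimension at least $n-2\ge1$ at $p$. This is a contradiction.

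Now put $D_s=F_s\oplus(F_{s^{-*}})^\times$ for $s\in Z$, with the pairing
\[
((x,\phi)\mid(y,\psi))=\phi(y)+\overline{\psi(x)} .
\]
This is a holomorphic like-Hermitian bundle. If any kernel on it, for instance the zero kernel, were a strict holomorphic pull-back of some $Q_\Xg$, then $F|_Z$ would be a holomorphic summand of a trivial bundle, by Theorem~\ref{main}. So $F|_H\simeq\Ran e$ for a holomorphic idempotent-valued map $e\colon H\to\Bc(Y)$. Its extension to $P$ is still idempotent-valued, and defines a holomorphic bundle of finite rank over the polydisc. Such a bundle is trivial, hence so is $F|_H$, contrary to the choice of $F$.
\end{proof}

\subsection{Smooth kernels}

\begin{theorem}\label{nonsmooth}
There is a Hermitian bundle of rank two over a connected metrizable Banach manifold which carries nonzero smooth kernels, none of which is a strict smooth pull-back of any $Q_\Xg$.
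\end{theorem}

All these kernels are strict continuous pull-backs, by Theorem~\ref{auto}(i). The proof uses basic facts on closed unbounded (club) sets and stationary sets \cite[Chapter 8]{Je03}. Put
\[
\lambda=(2^{\aleph_0})^+,\qquad\theta=\lambda^+,\qquad S=\{\gamma<\theta\mid\operatorname{cf}\gamma=\omega_1\}.
\]
Then $\lambda$ is regular, $\lambda>\omega_1$, $\lambda^{\aleph_0}=\lambda$, and $S$ is stationary. Let $W$ be the real space $\ell^\infty(\theta)$, with unit vectors $e_\gamma$. The first lemma is in the spirit of Rosenthal's disjointification lemma \cite{Ro70}.

\begin{lemma}\label{norming}
Let $\mu_\gamma\in W^*$ for $\gamma\in S$. There are vectors $v_\alpha$ $(\alpha<\theta)$ of norm at most $1$ and a club $C\subseteq\theta$ such that, for each $\gamma\in S\cap C$, we have $|\mu_\gamma(v_\alpha)|\ge|\mu_\gamma(e_\gamma)|$ for some $\alpha<\gamma$.
\end{lemma}

\begin{proof}
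Let $I$ be the family of the sets $A\subseteq\theta$ for which the conclusion holds with $S\cap A$ in place of $S$. It is an ideal which contains $\theta\setminus S$ and the nonstationary sets. It is closed under diagonal unions. To see this, merge $\theta$ sequences of vectors by a bijection $\theta\times\theta\to\theta$, take the diagonal intersection of the corresponding clubs, and keep the ordinals closed under the bijection.

Suppose that $\theta\notin I$. By Lemma~\ref{shelah} there are $\theta^+$ sets $A_\xi\notin I$ with pairwise bounded intersections. Let $|\mu_\gamma|$ be the variation of $\mu_\gamma$, a bounded finitely additive measure on $\theta$. The nondecreasing function $\beta\mapsto|\mu_\gamma|([0,\beta))$ is constant from some ordinal $h(\gamma)>\gamma$ on. So the measure $A\mapsto|\mu_\gamma|(A\setminus[0,h(\gamma)))$ vanishes on bounded sets, and hence on all but countably many $A_\xi$. Choose $\xi$ such that all these $\theta$ measures vanish on $A_\xi$.

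Let $A$ be the set of the ordinals in $A_\xi\cap S$ which are closed under $h$. Then $A\notin I$, and $A$ does not meet the interval $(\gamma,h(\gamma))$ when $\gamma\in A$. Thus for $v\in W$ supported on $A$ and $\gamma\in A$,
\[
\mu_\gamma(v)=\mu_\gamma(v\mathbf 1_{[0,\gamma)})+v(\gamma)\mu_\gamma(e_\gamma).
\]
Choose $v(\gamma)=\pm1$ by recursion on $\gamma\in A$, so that the two terms never have opposite signs. Then $|\mu_\gamma(v)|\ge|\mu_\gamma(e_\gamma)|$ for all $\gamma\in A$. Hence $A\in I$, a contradiction.
\end{proof}

The last step of the next proof is a variational argument as in \cite{BF66} and \cite{Ek74}.

\begin{lemma}\label{level}
If $F\colon W\to\RR$ is Fr\'echet differentiable, then $F(e_\gamma)=F(0)$ for some $\gamma<\theta$.
\end{lemma}

\begin{proof}
For $x\in W$ and $t\in[0,1]$, apply Lemma~\ref{norming} to $\mu_\gamma^{x,t}=F'(x+te_\gamma)-F'(x)$. We get vectors $v_\alpha^{x,t}$ and a club $C^{x,t}$. Only countably many numbers $F'(x)e_\gamma$ are nonzero, so we may assume that $F'(x)e_\gamma=0$ for $\gamma\in C^{x,t}$.

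By recursion on $\alpha<\theta$, let $W_\alpha$ be the closed span of the vectors $v_\beta^{x,t}$ with $\beta<\alpha$, $x\in\bigcup_{\alpha'<\alpha}W_{\alpha'}$ and $t\in[0,1]$. These subspaces increase and have cardinality at most $\lambda$. So $C_\alpha=\bigcap\{C^{x,t}\mid x\in W_\alpha,\ t\in[0,1]\}$ is a club. Choose $\gamma\in S$ which belongs to $C_\alpha$ for all $\alpha<\gamma$. The subspace $W'=\bigcup_{\alpha<\gamma}W_\alpha$ is closed, since $\gamma$ has uncountable cofinality. By construction and scaling, for all $x\in W'$ and $t\in[0,1]$ we have $F'(x)e_\gamma=0$, and there is $v\in W'$ with $\|v\|\le1$ and $\mu_\gamma^{x,t}(v)=\mu_\gamma^{x,t}(e_\gamma)$. Therefore the function
\[
G(x,t)=F(x+te_\gamma)-F(x)
\]
has derivative zero at $(x,t)$ in the direction $(v,-1)$.

Fix $\varepsilon>0$ and order $W'\times[0,1]$ by
\[
(x',t')\preceq(x,t)\iff\|x'-x\|\le t-t'\ \text{ and }\ |G(x',t')-G(x,t)|\le\varepsilon(t-t').
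\]
Chains have lower bounds, because $W'$ is complete and $G$ is continuous. So there is a minimal element $(x,t)\preceq(0,1)$. If $t>0$, a small step in the direction $(v,-1)$ gives a smaller element. Hence $t=0$ and $G(x,t)=0$, so that $|G(0,1)|\le\varepsilon$. Since $\varepsilon$ is arbitrary, $F(e_\gamma)=F(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsmooth}]
Let $\Lambda\subseteq W$ be the discrete subgroup generated by the vectors $e_\gamma$, and let $Z=W/\Lambda$, with the identity as involution. Let $L\to Z$ be the flat Hermitian line bundle obtained from $W\times\CC$ by the identifications $(x,z)\sim(x+e_\gamma,-z)$. The bundle $D=(Z\times\CC)\oplus L$ carries the kernel $1\oplus0$.

Let $j_s\colon L_s\to Y$ be a smooth family, and let $\ell$ be a continuous real functional on $Y$. Then $F(x)=\ell(j[x,1])$ is a smooth function on $W$ with $F(x+e_\gamma)=-F(x)$ for all $x$ and $\gamma$. Lemma~\ref{level}, applied to the translates of $F$, gives $F=0$. Hence $j=0$. So $D$ is not a smooth summand of a trivial bundle, and Theorem~\ref{main} completes the proof.
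\end{proof}

\appendix
\section{A lemma on normal ideals}

The following is a case of Shelah's theorem on saturated ideals \cite{Sh82}; see also \cite[Chapter 23]{Je03}. We include his argument in the form needed above, with $\lambda$, $\theta$ and $S$ as in Section~\ref{s5}.

The diagonal union of $(A_\alpha)_{\alpha<\theta}$ is the set of the $\gamma$ which belong to $A_\alpha$ for some $\alpha<\gamma$. It contains each $A_\alpha$ up to a bounded set. A change of enumeration alters it only by a nonstationary set, so we may speak of the diagonal union of any family of at most $\theta$ sets.

\begin{lemma}\label{shelah}
Let $I$ be a proper ideal on $\theta$ which contains $\theta\setminus S$ and the nonstationary sets, and is closed under diagonal unions. Then there are $\theta^+$ sets outside $I$ with pairwise bounded intersections.
\end{lemma}

\begin{proof}
Note that $I$ is closed under unions of $\lambda$ sets. Suppose that the conclusion fails. Then:
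\begin{itemize}
\item[$(*)$] every family of subsets of $\theta$ has a subfamily of size at most $\theta$ whose diagonal union contains, modulo $I$, each member of the family.
\end{itemize}
Otherwise we could choose $\theta^+$ members in succession, none of them contained modulo $I$ in the diagonal union of the earlier ones. Removing from each that diagonal union would give the required sets.

Take unbounded sets $B_\xi\subseteq\theta$ $(\xi<\theta^+)$ with pairwise bounded intersections; they exist because $\theta$ is regular \cite[Chapter 9]{Je03}. Write each $\gamma\in S$ as an increasing union of sets $E_i^\gamma$ $(i<\lambda)$ of size less than $\lambda$. For club many $\gamma$, the set $B_\xi\cap\gamma$ is unbounded in $\gamma$. For such $\gamma\in S$, some $B_\xi\cap E_i^\gamma$ is unbounded in $\gamma$, since $\operatorname{cf}\gamma<\lambda$. So for each $\xi$ there is $i$ such that
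\[
A_\xi=\{\gamma\in S\mid B_\xi\cap E_i^\gamma\text{ is unbounded in }\gamma\}\notin I .
\]
After passing to $\theta^+$ of the indices and renumbering, we may assume that $i$ does not depend on $\xi$.

By $(*)$ there are increasing ordinals $\eta_l<\theta^+$ $(l\le\lambda)$, with $\eta_0=\theta$, such that the diagonal union $U_l$ of the sets $A_\xi$ with $\eta_l\le\xi<\eta_{l+1}$ contains, modulo $I$, every $A_\xi$ with $\xi\ge\eta_l$. Then $U=\bigcap_{l<\lambda}U_l$ contains $A_{\eta_\lambda}$ modulo $I$, so $U$ is stationary.

Enumerate $\eta_\lambda$ without repetitions as $(\xi_\alpha)_{\alpha<\theta}$, and form all the $U_l$ with this enumeration. Choose $g(\alpha)<\theta$ so that $B_{\xi_\alpha}\cap B_{\xi_\beta}\subseteq[0,g(\alpha))$ for all $\beta<\alpha$. The sets $B'_\alpha=B_{\xi_\alpha}\setminus[0,g(\alpha))$ are pairwise disjoint. Take $\gamma\in U$ closed under $g$. There are $\lambda$ ordinals $\alpha<\gamma$ with $\gamma\in A_{\xi_\alpha}$, and for each of them $B'_\alpha$ meets $E_i^\gamma$. This contradicts $|E_i^\gamma|<\lambda$.
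\end{proof}

\end{document}
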